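\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\ind}{\mathrel{\downarrow}}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\jj}{\mathbf j}
\newcommand{\bv}[1]{[\![#1]\!]}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\NTP}{\mathrm{NTP}}
\renewcommand{\phi}{\varphi}

\title{Detecting low formulas and simple theories\\ with one regular ultrafilter in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ulrich proved in ZFC that some regular ultrafilter saturates exactly the low theories. We construct in ZFC a regular ultrafilter that does three further things. In an arbitrary theory, it realizes all $\phi$-types exactly when all finite conjunctions of $\phi$ are low. For $\NTP_2$ theories with bounded dividing, including all NIP theories, it realizes exactly the types that do not divide over some small set. Finally, it detects simplicity: a theory is simple exactly when every $\phi$-type is contained, for each $k$, in an internal $k$-wise consistent family. The known characterization of simplicity by regular ultrapowers, which uses full saturation, assumes a supercompact cardinal.
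\end{abstract}

\section{Introduction}

Theories are complete and countable. A regular ultrafilter $\D$ on $\lambda$ \emph{saturates} $T$ if $M^\lambda/\D$ is $\lambda^+$-saturated for $M\models T$. In Keisler's order \cite{Ke}, $T_1\trianglelefteq T_2$ if every regular ultrafilter that saturates $T_2$ saturates $T_1$.

\subsection*{Previous results}

Malliaris and Shelah \cite{MS13} built a regular ultrafilter that saturates the random graph and no nonlow theory. Assuming a supercompact cardinal, they built one that saturates exactly the simple theories \cite{MS16}. Ulrich \cite{U17} built in ZFC one that saturates exactly the low theories, so lowness is a dividing line. Ulrich later reproved this by forcing iterations, with much more freedom in the cardinals \cite{U18}. Many dividing lines inside the low theories are now known \cite{U18,MS21,MS24}.

These saturation theorems assume that the whole theory is simple. So although saturation of regular ultrapowers is decided one formula at a time \cite{M09}, they do not say which formulas or types are realized in a nonlow theory. To my knowledge, there has also been no ZFC characterization of simplicity by a regular ultrafilter. We address both points.

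\subsection*{The new result}

Let $x$ be a finite tuple. An indexed family of formulas is \emph{$k$-inconsistent} if any $k$ of its members are inconsistent. We use the following properties of a formula $\phi(x;y)$.
\begin{itemize}
\item It has the \emph{tree property} ($\TP$) if for some $k$ there is an $\omega^{<\omega}$-indexed tree of instances with consistent branches, in which the immediate successors of each node are $k$-inconsistent.
\item It has $\TP_2$ if for some $k$ there is an $\omega\times\omega$ array of instances with $k$-inconsistent rows and consistent paths. A path takes one entry from each row. Otherwise $\phi$ is $\NTP_2$. Note that $\TP_2$ implies $\TP$.
\item It has \emph{bounded dividing} if there is $k_\phi$ such that every inconsistent indiscernible sequence of instances is $k_\phi$-inconsistent.
\item It is \emph{low} if it has bounded dividing and does not have $\TP$.
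\end{itemize}
A theory is low in the sense of \cite{Bu,U17} exactly when all its formulas are low.

Write $\phi^m$ for $\bigwedge_{i<m}\phi(x;y_i)$. Throughout, $\Delta$ is a set of formulas $\phi(x;y)$ that is closed under conjunctions with disjoint parameter variables. Examples are $\{\phi^m:m\ge1\}$ and the set of all formulas. A \emph{$\Delta$-type} is a consistent set of instances of members of $\Delta$, and a \emph{$\phi$-type} is a consistent set of instances of $\phi$. To allow negative instances, put $\neg\phi$ in $\Delta$.

\begin{definition}
A $\phi$-type $p$ over $M^\lambda/\D$ is \emph{$k$-covered} if there are sets $Y_i\subseteq M^{|y|}$ $(i<\lambda)$ such that any at most $k$ instances of $\phi$ with parameters in $Y_i$ are consistent, and all parameters of $p$ lie in $\prod_iY_i/\D$.
\end{definition}

A type realized by $[g]$ is $k$-covered for every $k$: take $Y_i=\phi(g(i);M)$. The converse holds for any ultrafilter that saturates a nonlow theory (Proposition~\ref{flex}).

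\begin{theorem}[ZFC]\label{main}
Let $\kappa\le\lambda$ be uncountable cardinals with $\kappa$ regular. There is a regular ultrafilter $\D$ on $\lambda$ such that the following hold for all $T$, all $\Delta$ and all $M\models T$, where $N=M^\lambda/\D$.
\begin{itemize}
\item[\rm(A)] The following are equivalent:
\begin{itemize}
\item[\rm(i)] every formula in $\Delta$ is low;
\item[\rm(ii)] $N$ realizes every $\Delta$-type over $N$ of size at most $\lambda$;
\item[\rm(iii)] $N$ realizes every $\Delta$-type over $N$ of size at most $\kappa$.
\end{itemize}
\item[\rm(B)] Suppose every formula in $\Delta$ is $\NTP_2$ and has bounded dividing. A $\Delta$-type $p$ over $N$ of size at most $\lambda$ is realized in $N$ if and only if there is $C\subseteq N$ with $|C|<\kappa$ over which $p$ does not divide.
\item[\rm(C)] $T$ is simple if and only if, for all $\phi$ and $k$, every $\phi$-type over $N$ of size at most $\kappa$ is $k$-covered.
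\end{itemize}
\end{theorem}

Ulrich's theorem is the case of (A) in which $\Delta$ contains all formulas. Parts (A) and (B) assume nothing about $T$ outside $\Delta$, and they apply to unstable formulas in Keisler-maximal theories (Section~\ref{cons}). With $\kappa=\lambda$ we get, on every regular uncountable $\lambda$, one ultrafilter for which realization characterizes lowness and covering characterizes simplicity.

Part (C) concerns covering, not saturation. We do not decide whether ZFC proves that simplicity is a dividing line in Keisler's order itself.

\subsection*{Sources of the methods}

We use separation of variables \cite{MS13} and, as in \cite{U18}, iterated forcing with nondividing partial types. Certifying nondividing by a single formula is the key idea of \cite{U17}. Lemmas~\ref{univ}--\ref{chain} localize arguments of Chernikov--Kaplan \cite{CK}, Kruckman--Ramsey \cite{KR} and Ben Yaacov--Chernikov \cite{BC}. We prove them in full because their usual statements assume that the whole theory is $\NTP_2$. Amalgamation along trees comes from \cite{MS16,U17}. The main new step for (C) is Lemma~\ref{cert2}: at a fixed arity $k$, a one-formula certificate exists without lowness. That chain conditions obstruct saturation is well known \cite{MS13,U17,MS24}; Section~\ref{omit} proves the local and fixed-arity forms we need.

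\section{Local dividing}

We work in a monster model of $T$. The formula $\phi(x;a)$ \emph{$k$-divides} over $C$ if its instances along some $C$-indiscernible sequence starting with $a$ are $k$-inconsistent. It \emph{divides} if it $k$-divides for some $k$. A type divides if some finite conjunction of its members does. We use three standard facts \cite[\S\S7.1--7.2]{TZ}.
\begin{itemize}
\item[(D1)] A formula that implies a formula dividing over $C$ divides over $C$.
\item[(D2)] ``$\phi(x;a)$ $k$-divides over $C$'' is a type-definable condition on $(a,C)$. It holds if and only if it holds for every finite subset of $C$.
\item[(D3)] $\phi$ has $\TP$ if and only if, for some $k$, there is a consistent sequence $(\phi(x;a_i))_{i<\omega}$ in which each $\phi(x;a_i)$ $k$-divides over $a_{<i}$.
\end{itemize}

\begin{lemma}\label{locchar}
If no member of $\Delta$ has $\TP$, then for every $\Delta$-type $p$ over a set $A$ there is a countable $C\subseteq A$ over which $p$ does not divide.
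\end{lemma}
\begin{proof}
Otherwise choose finite conjunctions $\phi_\alpha(x;a_\alpha)$ from $p$, for $\alpha<\omega_1$, each $k_\alpha$-dividing over $a_{<\alpha}$. Infinitely many have the same pair $(\phi_\alpha,k_\alpha)$, contrary to (D3).
\end{proof}

\begin{lemma}\label{cert1}
Suppose $\phi$ has bounded dividing and $\phi(x;a)$ does not divide over $C$. There are a finite tuple $c$ from $C$ and $\theta(y,z)\in\tp(a,c)$ such that $\theta(a',c')$ implies that $\phi(x;a')$ does not divide over $c'$.
\end{lemma}
\begin{proof}
For $\phi$, dividing is the same as $k_\phi$-dividing. Apply (D2).
\end{proof}

Let $K$ be a small model. A \emph{coheir} of $\tp(a/K)$ is a global extension $q$ that is finitely satisfiable in $K$. Coheirs exist, are $K$-invariant, and are bounded in number. A \emph{Morley sequence} of $q$ is a sequence with $a_i\models q|Ka_{<i}$. It is $K$-indiscernible, and its type over $K$ depends only on $q$.

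\begin{lemma}\label{univ}
Let $K$ be a small model and $a$ a small tuple, possibly infinite. There is a coheir $q$ of $\tp(a/K)$ with the following property. If $\phi$ is $\NTP_2$ and $\phi(x;a)$ $k$-divides over $K$, then the instances of $\phi$ along a Morley sequence of $q$ are $k^*$-inconsistent. Here $k^*$ depends only on $k$ and $\phi$, and not on which finitely many coordinates of $a$ the formula uses.
\end{lemma}
\begin{proof}
Call a formula $\theta(z;y)$ over $K$ \emph{thin} if $\{\theta(z;a_i):i<\omega\}$ is inconsistent for a Morley sequence $(a_i)$ of some coheir of $\tp(a/K)$.

\emph{Step 1. If $\theta_1,\dots,\theta_l$ are thin, then $\pi(z)=\{\bigvee_{t\le l}\theta_t(z;a'):a'\equiv_Ka\}$ is inconsistent.}
Use induction on $l$; the case $l=0$ is trivial. Put $\psi=\bigvee_{t<l}\theta_t$. By induction there are $c_1,\dots,c_m\equiv_Ka$ such that $\bigwedge_u\psi(z;c_u)$ is inconsistent. Let the coheir $r$ witness that $\theta_l$ is thin. Consider the statement
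\[
(S_n)\qquad \pi(z)\vdash\bigvee_{i<n}\psi(z;a_i)\quad\text{for a Morley sequence $(a_i)_{i<n}$ of $r$.}
\]
Since $\pi$ is $K$-invariant, the choice of sequence does not matter. By thinness, $(S_n)$ holds for large $n$. Assume $(S_{n+1})$, and choose $a_i\models r|Kc_1\dots c_ma_{<i}$ for $i<n$. Each $(c_u,a_0,\dots,a_{n-1})$ is a Morley sequence of $r$. So $\pi\vdash\psi(z;c_u)\vee\bigvee_{i<n}\psi(z;a_i)$ for every $u$, which gives $(S_n)$. Hence $(S_0)$ holds, that is, $\pi$ is inconsistent.

\emph{Step 2. Some coheir $q$ of $\tp(a/K)$ contains $\neg\theta(b;y)$ for every thin $\theta$ and every $b$.}
Otherwise, by compactness, $\tp(a/K)$ implies $\chi(y,b)\vee\bigvee_{t\le l}\theta_t(b;y)$, where the $\theta_t$ are thin and $\chi(y,b)$ has no solution in $K$. Step 1 gives $c_1,\dots,c_m\equiv_Ka$ such that $\bigwedge_u\bigvee_t\theta_t(z;c_u)$ is inconsistent. Replace $(c_1,\dots,c_m)$ by a $K$-conjugate whose type over $Kb$ is finitely satisfiable in $K$. Then $\neg\chi(c_u,b)$ holds for all $u$, so $b$ satisfies the inconsistent formula, a contradiction.

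We show that this $q$ works. Let $\phi$ and $k$ be as in the statement. By $\NTP_2$ and compactness, for each $l$ there is $n(l)$ such that every array of instances with $n(l)$ infinite $l$-inconsistent rows has an inconsistent path. Consequently:
\begin{itemize}
\item[$(\dagger)$] if an $\omega\times\omega$ array has $l$-inconsistent rows and all its paths are Morley sequences of one coheir $r$, then $\phi$ is $n(l)$-inconsistent along Morley sequences of $r$.
\end{itemize}

\emph{Step 3. $\phi$ is $n(k)$-inconsistent along Morley sequences of some coheir $r$ of $\tp(a/K)$.}
Take a very long sequence $J$ of $K$-conjugates of $a$ along which $\phi$ is $k$-inconsistent, and a coheir $R$ of $\tp(J/K)$. The restrictions of $R$ to the individual terms are coheirs of $\tp(a/K)$, so infinitely many equal the same $r$. Restrict a Morley sequence of $R$ to these terms and apply $(\dagger)$.

\emph{Step 4.} We construct rows $J_i$ $(i<\omega)$, each a Morley sequence of $r$, such that every entry of $J_i$ realizes $q|KJ_{<i}$. Given $J_{<i}$, take $a'\models q|KJ_{<i}$ and put $\Sigma(z,y)=\tp(J_{<i},a'/K)$. By Step 2, no formula of $\Sigma$ is thin. So for a Morley sequence $(e_j)$ of $r$, the set $\bigcup_j\Sigma(z,e_j)$ is consistent. Move a realization to $J_{<i}$ by an automorphism over $K$, and let $J_i$ be the image of $(e_j)$.

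The rows are $n(k)$-inconsistent, and all paths are Morley sequences of $q$. By $(\dagger)$ we may take $k^*=n(n(k))$.
\end{proof}

An array is \emph{indiscernible} if its sequence of rows and its sequence of columns are both indiscernible.

\begin{lemma}\label{array}
Suppose every $\phi^m$ is $\NTP_2$. If $(a_{ij})_{i,j<\omega}$ is an indiscernible array and $\{\phi(x;a_{ii}):i<\omega\}$ is consistent, then $\{\phi(x;a_{ij}):i,j<\omega\}$ is consistent.
\end{lemma}
\begin{proof}
Extend the array to $\mathbb Q\times\mathbb Q$. An \emph{$(m,n)$-staircase} of length $r$ is a set $\bigcup_{v<r}R_v\times C_v$ with $|R_v|=m$, $|C_v|=n$, $R_0<R_1<\cdots$ and $C_0<C_1<\cdots$. Whether the instances on it are consistent depends only on $m,n,r$. By hypothesis all $(1,1)$-staircases are consistent.

Suppose all $(m,n)$-staircases are consistent, but the $(m,ln)$-staircases of some length $r$ are not. For $u<\omega$ and $v<r$ choose, inside the interval $(ur+v,\,ur+v+1)$, a set $R_{uv}$ of size $m$ and sets $C_{uv0}<C_{uv1}<\cdots$ of size $n$. Let $e_{ut}$ list the entries on $\bigcup_{v<r}R_{uv}\times C_{uvt}$. The array $(e_{ut})_{u,t<\omega}$ has $l$-inconsistent rows and consistent paths for $\phi^{rmn}$, a contradiction.

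So consistency passes from $(m,n)$-staircases to $(m,ln)$-staircases, and by symmetry to $(lm,n)$-staircases. Hence every finite grid is consistent.
\end{proof}

\begin{lemma}\label{chain}
Suppose every $\phi^m$ is $\NTP_2$, $K$ is a model, and $(a_j)_{j<\omega}$ is $K$-indiscernible. If $\phi(x;a_0)$ does not divide over $K$, then neither does $\phi^2(x;a_0,a_1)$.
\end{lemma}
\begin{proof}
Suppose $\phi^2(x;a_0,a_1)$ $k$-divides over $K$. Apply Lemma~\ref{univ} to the tuple $(a_j)_{j<\omega}$, and take a Morley sequence of the resulting coheir as the rows of an array $(a_{ij})$. The sequence of rows is $K$-indiscernible, each entry realizes $\tp(a_0/K)$, and $\{\phi^2(x;a_{ij},a_{ij'}):i<\omega\}$ is $k^*$-inconsistent for all $j<j'$. By Ramsey's theorem and compactness we can keep these properties and make the sequence of columns $K$-indiscernible. The diagonal is then $K$-indiscernible, so the instances of $\phi$ along it are consistent. This contradicts Lemma~\ref{array}.
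\end{proof}

\begin{proposition}\label{ccc}
Suppose every member of $\Delta$ is $\NTP_2$ and has bounded dividing. Let $K$ be a countable model, and let $\phi_\alpha(x;a_\alpha)$ $(\alpha\in I)$ be any instances of members of $\Delta$. Let $Q$ consist of the finite $s\subseteq I$ such that $\bigwedge_{\alpha\in s}\phi_\alpha(x;a_\alpha)$ does not divide over $K$. Then $Q$, ordered by reverse inclusion, is ccc.
\end{proposition}
\begin{proof}
By (D1), $Q$ is closed under subsets. Suppose it has an uncountable antichain. Infinitely many members of the antichain have conjunctions $\psi(x;b_n)$ with the same $\psi\in\Delta$ and the same certificate $\theta(y,c)$ over $K$ from Lemma~\ref{cert1}. For $m<n$, incompatibility says that $\psi^2(x;b_m,b_n)$ divides over $K$, so it $k_{\psi^2}$-divides. By (D2), Ramsey's theorem and compactness, there is a $K$-indiscernible sequence $(b'_n)$ of solutions of $\theta(y,c)$ such that $\psi^2(x;b'_0,b'_1)$ divides over $K$. But $\psi(x;b'_0)$ does not divide over $K$, contrary to Lemma~\ref{chain}.
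\end{proof}

The next lemma is a variant of Shelah's dichotomy for the tree property. We use it to omit types.

\begin{lemma}\label{tree}
Suppose $\phi$ has $\TP$ but not $\TP_2$. There are $k$ and $(c_\eta)_{\eta\in\kappa^{<\omega}}$ such that:
\begin{itemize}
\item[\rm(a)] the instances $\phi(x;c_\eta)$ along any chain are consistent;
\item[\rm(b)] if $k$ nodes of equal length extend $k$ distinct immediate successors of one node, then their instances are inconsistent.
\end{itemize}
\end{lemma}
\begin{proof}
Work first in a Skolemization. By (D2), (D3) and Ramsey's theorem, there is an indiscernible sequence $(a_i)_{i\le\omega}$ with consistent instances such that $\phi(x;a_\omega)$ $k_0$-divides over $a_{<\omega}$ for some $k_0$. It then $k_0$-divides over the Skolem hull $K$ of $a_{<\omega}$. Return to the original language and put $a=a_\omega$. Let $q$ be the limit of the global types of the $a_i$ along a nonprincipal ultrafilter on $\omega$. By indiscernibility, $q$ is a coheir of $\tp(a/K)$. Any formula true of a finite Morley sequence of $q$ is true of some tuple of $a_i$'s. So the instances of $\phi$ along such a sequence are consistent.

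Let $k=k_0^*$ be given by Lemma~\ref{univ}. By compactness it suffices to build, for each $h$, a tree indexed by $\omega^{\le h}$ that satisfies (b) and whose branches, read from leaf to root, are Morley sequences of $q$. For $h=0$ take $a$.

Given a tree of height $h$, use compactness to reindex it by $\nu^{\le h}$, where $\nu$ is regular, uncountable and larger than the number of coheirs of $\tp(a/K)$. Apply Lemma~\ref{univ} to the whole tree, obtaining a coheir $R$. Let $R_\eta$ be its restriction to the node $\eta$. By the pigeonhole principle and induction on height, there is a subtree isomorphic to $\nu^{\le h}$ on which $R_\eta$ depends only on $|\eta|$.

Take a Morley sequence $(X_i)_{i<\omega}$ of $R$. Restrict each $X_i$ to a copy of $\omega^{\le h}$ inside this subtree, and place these trees above a new root realizing $q|K(X_i)_{i<\omega}$. The branches are as required. Any $k$ nodes of equal length from distinct $X_i$ form a Morley sequence of a single $R_\eta$. So they have the same type as the $\eta$-th nodes of $X_0,\dots,X_{k-1}$, whose instances are inconsistent by the choice of $R$.
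\end{proof}

\section{Trees of copies in simple theories}

In this section $T$ is simple and $\ind$ denotes nonforking independence. We use the standard forking calculus, including the equality of forking and dividing, Kim's lemma, and the independence theorem over models \cite[Chapter 7]{TZ}.

\begin{definition}
Finite tuples $a_1,\dots,a_k$ form a \emph{tree of copies over $C$} if there are elementary submodels $W_1,\dots,W_k$ containing $C$, with $a_1\in W_1$, and isomorphisms $\pi_i:W_1\to W_i$ over $C$, with $\pi_1=\mathrm{id}$ and $\pi_i(a_1)=a_i$, such that the following holds. For each $i>1$ there are $j<i$ and $K_i\preceq W_1$ containing $C$ such that $\pi_i$ and $\pi_j$ agree on $K_i$, and
\[
W_i\ind_{\pi_i(K_i)}W_1\cdots W_{i-1}.
\]
\end{definition}

\begin{lemma}\label{exact}
If $a_1,\dots,a_k$ form a tree of copies over $C$ and $\phi(x;a_1)$ does not fork over $C$, then $\bigwedge_i\phi(x;a_i)$ is consistent.
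\end{lemma}
\begin{proof}
Extend $\phi(x;a_1)$ to a complete type $q$ over $W_1$ that does not fork over $C$. We show by induction on $i$ that $\bigcup_{l\le i}\pi_l(q)$ has a realization independent from $W_1\cdots W_i$ over $C$. Let $d$ be such a realization for $i-1$, let $d'\models\pi_i(q)$, and put $K=\pi_i(K_i)=\pi_j(K_i)$. Then $d\equiv_Kd'$, $d\ind_KW_{<i}$ and $d'\ind_KW_i$. The independence theorem gives a common realization of $\tp(d/W_{<i})$ and $\tp(d'/W_i)$ that is independent from $W_{\le i}$ over $K$. By transitivity it is independent over $C$.
\end{proof}

\begin{lemma}\label{cert2}
Suppose $\phi(x;a)$ does not fork over the countable set $C$, and let $k\ge1$. There are a finite tuple $c$ from $C$ and $\theta(y,z)\in\tp(a,c)$ such that:
\begin{itemize}
\item[$(*)$] in every countable model of $T$, if $a_1,\dots,a_k$ form a tree of copies over $c'$ and $\theta(a_1,c')$ holds, then $\bigwedge_i\phi(x;a_i)$ is consistent.
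\end{itemize}
Moreover, $(*)$ remains true in every forcing extension.
\end{lemma}
\begin{proof}
First, ultraproducts preserve independence over models. Suppose $d_n\ind_{K_n}b_n$ for $n<\omega$, where the $K_n$ are small models and $d_n,b_n$ are finite tuples of fixed lengths. Let $d,K,b$ be their ultraproducts, inside an ultrapower of the monster model. By nondividing, there is a Morley sequence of a coheir over $K_n$ that starts with $b_n$ and is $K_nd_n$-indiscernible. Take the termwise ultraproduct of these sequences. By \L o\'s's theorem it is $Kd$-indiscernible, and the type of each term over $K$ and the earlier terms is finitely satisfiable in $K$. So it is an independent sequence over $K$ starting with $b$. Kim's lemma gives $d\ind_Kb$.

It follows that an ultraproduct of trees of copies of length $k$ is a tree of copies. Indeed, take the ultraproducts of the $W_i$, $K_i$ and $\pi_i$. The assignment $i\mapsto j$ is constant on a large set of factors.

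Now enumerate $C$, and choose increasingly strong formulas $\theta_n\in\tp(a,C)$ that together imply this type. If $(*)$ failed for every $\theta_n$, a nonprincipal ultraproduct of counterexamples would be a tree of copies $a_1,\dots,a_k$ over some $C'$, with $(a_1,C')\equiv(a,C)$ and $\bigwedge_i\phi(x;a_i)$ inconsistent. This contradicts Lemma~\ref{exact}.

Finally, nondividing over a subset of a countable model is an arithmetical condition on that subset and the elementary diagram. So $(*)$ is a $\Pi^1_1$ statement about $T$, and it is absolute.
\end{proof}

\begin{lemma}\label{expand}
Let $P\models T$ have size $\aleph_1$, and let $C\subseteq P$ be countable. There is an expansion $P^+$ of $P$ to a countable language with the following property. If $a$ is a finite tuple from $P$, and $a_1,\dots,a_k$ realize $\tp^{P^+}(a)$ in some $P^*\succeq P^+$, then in the original language they form a tree of copies over $C$, with all $W_i$ countable.
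\end{lemma}
\begin{proof}
Identify the universe of $P$ with $\omega_1$. Add the order $<$, constants for $C$, Skolem functions for the original language, and countably many unary predicates that separate the points of $\omega_1$. Also add unary functions $g_m$ such that $\{g_m(\gamma):m<\omega\}=\gamma+1$ for every $\gamma$. Every finitely generated substructure is then a countable initial segment of $\omega_1$ and an elementary submodel of $P$. Independence will always refer to the original language.

Let $W$ be the substructure generated by $a$. Let $\sigma_i:W\to P^*$ be the partial elementary map of the expanded structures with $\sigma_i(a)=a_i$, and put $W_i=\sigma_i(W)$. We make three observations.
\begin{enumerate}
\item If $\sigma_i(\beta)=\sigma_j(\gamma)$, then $\beta=\gamma$, because the predicates separate points.
\item The set $E_{ij}=\{\gamma\in W:\sigma_i(\gamma)=\sigma_j(\gamma)\}$ is a substructure. So it is an initial segment of $W$, and an elementary submodel of $P$ containing $C$.
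\item For $\gamma\in W$, the element $\sigma_i(\gamma)$ is independent from $\{b\in P^*:b<\sigma_i(\gamma)\}$ over $\{\sigma_i(\beta):\beta<\gamma\}$.
\end{enumerate}
For (3), recall that once $\tp(e,A)$ is fixed, $e\ind_Ad$ is a type-definable condition on $(e,A,d)$. Indeed, by Kim's lemma and symmetry, it says that a copy of a fixed Morley sequence over $A$ starts with $e$ and is $Ad$-indiscernible. Take $e=\gamma$ and $A=\{\beta:\beta<\gamma\}$. The condition holds for every tuple $d$ of elements below $\gamma$. Each of its formulas, universally quantified over $d<\gamma$, is preserved by $\sigma_i$. This proves (3).

Fix $i>1$, and choose $j<i$ with $E_{ij}$ largest. Put $A=W_i$, $B=W_1\cup\dots\cup W_{i-1}$ and $K=\sigma_i(E_{ij})$. By (1) and (2), $K=A\cap B$, and $K$ is an initial segment of $A$. The set $A\cup B$ is well ordered by $<$, since it is a finite union of well-ordered sets. We prove by induction on its initial segments $J$ that
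\[
A\cap J\ind_{K\cap J}B\cap J.
\]
Limit steps follow from finite character. Let $b$ be the next element after $J$.
\begin{itemize}
\item If $b\in K$, the new left side is contained in the new base.
\item If $b\in A\setminus B$, then (3) gives $b\ind_{A\cap J}B\cap J$, and transitivity applies.
\item If $b\in B\setminus A$, then (3) and base monotonicity give $b\ind_{B\cap J}A\cap J$, and the symmetric argument applies.
\end{itemize}
Thus $A\ind_KB$. Take $\pi_i=\sigma_i\sigma_1^{-1}$ and $K_i=\sigma_1(E_{ij})$.
\end{proof}

\section{The ultrafilter}

Fix $\kappa\le\lambda$ as in Theorem~\ref{main}. Indices $s,t$ range over nonempty finite sets of ordinals.

Let $\B_0$ be the completion of the following poset. A condition is a finite partial function on $\kappa$ that assigns to $\alpha$ a finite increasing sequence of ordinals ending with $\alpha$. Write $\eta_\alpha$ for the generic sequence assigned to $\alpha$. Each $\alpha$ has fewer than $\kappa$ possible values, so $\B_0$ is $\kappa$-cc by the delta-system lemma, and $|\B_0|\le2^\lambda$. For $\beta<\kappa$, every $\gamma<\beta$ is forced to be the first entry of some $\eta_{\beta+n}$, $n<\omega$. Hence every $\kappa$-cc complete algebra containing $\B_0$ as a complete subalgebra forces $\kappa=\aleph_1$.

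Write $\lhd$ for ``is a proper initial segment of''. The elements $\bv{\eta_\alpha\lhd\eta_\beta}$, for $\alpha<\beta<\kappa$, have the finite intersection property. To see this, given $s$, assign to each $\alpha\in s$ the increasing enumeration of $s\cap(\alpha+1)$. Let $\U_0$ be an ultrafilter on $\B_0$ containing these elements.

A \emph{problem} in a Boolean algebra is a family $(b_s)_{s\subseteq\nu}$ of its elements, for a cardinal $\nu\le\lambda$. A \emph{solution} is a family $(e_\alpha)_{\alpha<\nu}$ with $\bigwedge_{\alpha\in s}e_\alpha\le b_s$ for all $s$. Let $\mathbb A$ be a complete algebra with an ultrafilter $\mathcal V$. A problem in $\mathbb A$ is \emph{solvable over $(\mathbb A,\mathcal V)$} if it has a solution $(e_\alpha)$ in some complete algebra $\mathbb A'$ such that:
\begin{itemize}
\item $\mathbb A'$ is $\kappa$-cc, $|\mathbb A'|\le2^\lambda$, and $\mathbb A$ is a complete subalgebra of $\mathbb A'$;
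\item $\mathcal V\cup\{e_\alpha:\alpha<\nu\}$ has the finite intersection property.
\end{itemize}

\begin{proposition}\label{algebra}
There is an increasing chain $(\B_\xi,\U_\xi)_{\xi<2^\lambda}$ of complete algebras with ultrafilters, starting with $(\B_0,\U_0)$, whose union $(\B,\U)$ has these properties.
\begin{itemize}
\item[\rm(a)] $\B$ is complete and $\kappa$-cc, $|\B|\le2^\lambda$, and each $\B_\xi$ is a complete subalgebra.
\item[\rm(b)] Every subset of $\B$ of size at most $\lambda$ lies in some $\B_\xi$.
\item[\rm(c)] Every problem that is solvable over $(\B_\xi,\U_\xi)$ for all large $\xi$ has a solution consisting of members of $\U$.
\end{itemize}
\end{proposition}
\begin{proof}
We keep the underlying set of $\B_\xi$ inside $(\xi+1)\times2^\lambda$. There are $2^\lambda$ potential problems with entries in $2^\lambda\times2^\lambda$. List them in order type $2^\lambda$, each cofinally often.

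At stage $\xi$, if the listed family is a problem solvable over $(\B_\xi,\U_\xi)$, let $\B_{\xi+1}$ witness this, and let $\U_{\xi+1}$ contain $\U_\xi$ and the solution. Otherwise change nothing. At limit stages take the completion of the union and extend the union of the ultrafilters.

These are direct limits, so they preserve the $\kappa$-cc by the Solovay--Tennenbaum theorem on finite support iterations \cite[Chapter 16]{J}. The sizes stay at most $(2^\lambda)^{<\kappa}=2^\lambda$. Since $\operatorname{cf}(2^\lambda)>\lambda$, (b) holds. By (b) and the chain condition, the final union is already complete. The listing gives (c).
\end{proof}

We use the existence theorem of Malliaris and Shelah \cite[Theorems 5.2 and 8.1]{MS13}. For every complete $\lambda^+$-cc algebra $\B$ of size at most $2^\lambda$, there is a surjective homomorphism $\jj:\mathcal P(\lambda)\to\B$ such that the filter $\D_0=\jj^{-1}(1)$ is regular and $\lambda^+$-good. \emph{Regular} means that $\D_0$ contains a family of $\lambda$ sets with each point in only finitely many. \emph{Good} means that whenever $(Z_s)_{s\subseteq\nu}$, $\nu\le\lambda$, is a family in $\D_0$ that decreases as $s$ grows, there are $X_\alpha\in\D_0$ with $\bigcap_{\alpha\in s}X_\alpha\subseteq Z_s$ for all $s$.

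Fix such a $\jj$ for our algebra $\B$, and put
\[
\D=\jj^{-1}(\U).
\]
This is a regular ultrafilter on $\lambda$. We will show that it satisfies Theorem~\ref{main}.

\begin{lemma}\label{transfer}
Let $A_s\subseteq\lambda$ for $s\subseteq\nu$, where $\nu\le\lambda$, and let $(e_\alpha)$ be a solution of $(\jj(A_s))$. There are finite sets $u(i)\subseteq\nu$ $(i<\lambda)$ such that $\jj(\{i:\alpha\in u(i)\})=e_\alpha$ for all $\alpha$, and $i\in A_{u(i)}$ whenever $u(i)\ne\emptyset$.
\end{lemma}
\begin{proof}
Choose $E_\alpha$ with $\jj(E_\alpha)=e_\alpha$. The sets
\[
Z_s=\bigcap_{t\subseteq s}\Bigl(A_t\cup\bigl(\lambda\setminus\textstyle\bigcap_{\alpha\in t}E_\alpha\bigr)\Bigr)
\]
lie in $\D_0$ and decrease as $s$ grows. Choose $X_\alpha\in\D_0$ by goodness. By regularity, shrink them so that each $i$ lies in only finitely many. Put $u(i)=\{\alpha:i\in X_\alpha\cap E_\alpha\}$.
\end{proof}

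For a tuple $f$ from $M^\lambda$, write $\|\chi(f)\|=\jj(\{i:M\models\chi(f(i))\})$. Thus $N\models\chi([f])$ if and only if $\|\chi(f)\|\in\U$. To a set of formulas $p=\{\phi_\alpha(x;[f_\alpha]):\alpha<\nu\}$ we attach the problems
\[
b_s=\Bigl\|\exists x\bigwedge_{\alpha\in s}\phi_\alpha(x;f_\alpha)\Bigr\|,
\qquad
b^{(k)}_s=\bigwedge\{b_t:t\subseteq s,\ |t|\le k\}.
\]

\begin{lemma}\label{criterion}
The set $p$ is realized in $N$ if and only if $(b_s)$ has a solution in $\U$. A $\phi$-type $p$ is $k$-covered if and only if $(b^{(k)}_s)$ has a solution in $\U$.
\end{lemma}
\begin{proof}
A realization $[g]$ gives the solution $e_\alpha=\|\phi_\alpha(g;f_\alpha)\|$. A cover $(Y_i)$ gives the solution $e_\alpha=\jj(\{i:f_\alpha(i)\in Y_i\})$.

Conversely, let $A_s$ be the set of $i$ for which $\{\phi_\alpha(x;f_\alpha(i)):\alpha\in s\}$ is consistent, respectively $k$-wise consistent, and apply Lemma~\ref{transfer}. In the first case let $g(i)$ satisfy the formulas indexed by $u(i)$. In the second put $Y_i=\{f_\alpha(i):\alpha\in u(i)\}$.
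\end{proof}

\section{Realizing and covering types}

The two main arguments use the same setup. Let $p=\{\phi_\alpha(x;[f_\alpha]):\alpha<\nu\}$ be a type, where $\nu\in\{\kappa,\lambda\}$ and repetitions are allowed. Suppose $p$ does not divide over $C\subseteq N$, where $|C|<\kappa$. Write $\phi_s(x;f_s)$ for $\bigwedge_{\alpha\in s}\phi_\alpha(x;f_\alpha)$.

Choose $F_0\subseteq F\subseteq M^\lambda$ with $|F_0|<\kappa$ and $|F|\le\nu$, such that $F_0$ contains representatives of the elements of $C$, and $F$ contains the entries of all $f_\alpha$. Take both sets closed under pointwise application of Skolem functions for $M$. Let $\xi$ be any stage such that $\B_\xi$ contains $\|\chi(f)\|$ for all formulas $\chi$ and all tuples $f$ from $F$. All large $\xi$ qualify.

Let $G$ be generic for $\B_\xi$, and regard the members of $F$ as constants. The sentences $\chi(f)$ with $\|\chi(f)\|\in G$ form a complete theory that contains $T$ and has Henkin witnesses. It is consistent, since any finitely many of its sentences hold in $M$ at some coordinate. Its term model $N_G=\{f^G:f\in F\}$ satisfies
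\[
N_G\models\chi(f^G)\iff\|\chi(f)\|\in G.
\]
By the Tarski--Vaught test, $K_G=\{f^G:f\in F_0\}$ is an elementary submodel. It is countable in $V[G]$, where $\kappa=\aleph_1$.

\begin{proof}[Proof of Theorem~\ref{main}(B)]
A realized type does not divide over a realization. For the converse, use the setup with $\nu=\lambda$. For each $s$, Lemma~\ref{cert1} gives a formula $\theta_s$ and a tuple $c_s$ from $F_0$ certifying that $\phi_s(x;[f_s])$ does not divide. Then
\[
w_s=\|\theta_s(f_s,c_s)\|\in\U_\xi.
\]
The hypotheses on $\Delta$, and the property of $\theta_s$ in Lemma~\ref{cert1}, assert that certain countable first-order theories are inconsistent. So they remain true in $V[G]$.

In $V[G]$, let $Q$ consist of $\emptyset$ and those $s$ for which $\phi_s(x;f_s^G)$ does not divide over $K_G$. It is ccc by Proposition~\ref{ccc}. Hence the completion $\mathbb A'$ of $\B_\xi*\dot Q$ is $\kappa$-cc. The conditions of the form $(b,\check s)$ are dense, so $|\mathbb A'|\le2^\lambda$.

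Let $e_\alpha\in\mathbb A'$ be the truth value of ``$\alpha$ belongs to a member of the $Q$-generic filter''. Then $\bigwedge_{\alpha\in s}e_\alpha$ forces $s\in Q$, so it forces that $\phi_s(x;f_s^G)$ is consistent. Therefore $\bigwedge_{\alpha\in s}e_\alpha\le b_s$.

Also, $w_s$ forces $s\in Q$. So for every $u\in\U_\xi$, the pair $(u\wedge w_s,\check s)$ is a condition below $u\wedge\bigwedge_{\alpha\in s}e_\alpha$. Thus $(b_s)$ is solvable over $(\B_\xi,\U_\xi)$ for all large $\xi$. By Proposition~\ref{algebra}(c) and Lemma~\ref{criterion}, $p$ is realized.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(A), (i)$\Rightarrow$(ii)$\Rightarrow$(iii)]
Low formulas are $\NTP_2$ and have bounded dividing. So Lemma~\ref{locchar} and part (B) give (ii). The second implication is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(C), from left to right]
Let $T$ be simple, let $p$ be a $\phi$-type of size at most $\kappa$, and fix $k$. Use the setup with $\nu=\kappa$ and with $C$ countable, as Lemma~\ref{locchar} permits. For each $s$, take $\theta_s$ and $c_s$ from Lemma~\ref{cert2} for the formula $\phi_s(x;[f_s])$. Again $w_s=\|\theta_s(f_s,c_s)\|\in\U_\xi$.

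Work in $V[G]$. Since $|N_G|\le\aleph_1$, there is $P\succeq N_G$ of size $\aleph_1$. Let $P^+$ be the expansion from Lemma~\ref{expand} for the countable set $K_G$. Suppose $w_s\in G$. Any $k$ realizations of $\tp^{P^+}(f_s^G)$ satisfy $\theta_s(y,c_s^G)$, and they form a tree of copies over $c_s^G$ inside a countable model of $T$. By $(*)$, their instances of $\phi_s$ are consistent. By compactness there is a single formula $\tau_s\in\tp^{P^+}(f_s^G)$ such that any $k$ solutions of $\tau_s$, not necessarily distinct, give consistent instances of $\phi_s$.

Give $s$ the colour $(|s|,\tau_s)$. There are only countably many colours. Let $S_n\subseteq\kappa$ be the union of the sets of the $n$-th colour. Then:
\begin{enumerate}
\item if $w_s\in G$, then $s\subseteq S_n$ for some $n$;
\item if $t\subseteq S_n$ and $|t|\le k$, then $b_t\in G$.
\end{enumerate}
The second statement holds because $t$ is covered by $k$ sets of one colour.

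Return to $V$, and choose names $\dot S_n$ forced to satisfy (1) and (2). Let $\mathbb A'$ be the product of countably many copies of $\B_\xi$, with $\B_\xi$ embedded diagonally. It is complete, $\kappa$-cc, and of size at most $2^\lambda$. Put
\[
e_\alpha=\bigl(\bv{\alpha\in\dot S_n}\bigr)_{n<\omega}.
\]
By (2), this is a solution of $(b_s^{(k)})$. For $u\in\U_\xi$, statement (1) shows that the nonzero element $u\wedge w_s$ meets some $\bv{s\subseteq\dot S_n}$. So $u\wedge\bigwedge_{\alpha\in s}e_\alpha\ne0$. Thus $(b_s^{(k)})$ is solvable over $(\B_\xi,\U_\xi)$ for all large $\xi$, and $p$ is $k$-covered.
\end{proof}

\section{Omitting types}\label{omit}

\begin{lemma}\label{lift}
Let $M'\models T$, and let $\dot a_\alpha$ $(\alpha<\kappa)$ be $\B$-names for $|y|$-tuples from $M'$. There are tuples $f_\alpha$ from $M^\lambda$ such that for all $s$,
\[
\Bigl\|\exists x\bigwedge_{\alpha\in s}\phi(x;f_\alpha)\Bigr\|
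=\bv{M'\models\exists x\textstyle\bigwedge_{\alpha\in s}\phi(x;\dot a_\alpha)}.
\]
\end{lemma}
\begin{proof}
Choose $B_s\subseteq\lambda$ whose image under $\jj$ is the right side. Call a family $H$ of nonempty subsets of $s$ \emph{possible} if there are tuples $(a_\alpha)_{\alpha\in s}$ in $M$ such that $\{\phi(x;a_\alpha):\alpha\in t\}$ is consistent exactly for $t\in H$. Since $M\equiv M'$, the names $\dot a_\alpha$ are forced to determine a possible family. So the set $A_s$ of those $i$ for which $\{t\subseteq s:i\in B_t\}$ is possible satisfies $\jj(A_s)=1$.

Apply Lemma~\ref{transfer} with all $e_\alpha=1$. For each $i$, choose $(f_\alpha(i))_{\alpha\in u(i)}$ witnessing $i\in A_{u(i)}$, and choose the other values arbitrarily. On the set $\{i:s\subseteq u(i)\}\in\D_0$, the instances indexed by $s$ are consistent exactly when $i\in B_s$.
\end{proof}

\begin{proposition}\label{negative}
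If $\phi$ does not have bounded dividing, then some $\phi$-type over $N$ of size at most $\kappa$ is not realized. If $\phi$ has $\TP$, then for some $k$ some such type is not $k$-covered.
\end{proposition}
\begin{proof}
In each case below we choose parameters in a model $M'\models T$ and define names $\dot a_\alpha$.

\emph{Case 1: $\phi$ does not have bounded dividing.} For each $n$, take an indiscernible sequence $(c^n_\alpha)_{\alpha<\kappa}$ whose instances are inconsistent but $n$-wise consistent. Let $\dot a_\alpha=c_\alpha^{|\eta_\omega|}$.

\emph{Case 2: $\phi$ has $\TP_2$.} Take an array $(c_{n,\alpha})_{n<\omega,\,\alpha<\kappa}$ with $k$-inconsistent rows and consistent paths. Let $\dot a_\alpha=c_{|\eta_\alpha|,\alpha}$.

\emph{Case 3: $\phi$ has $\TP$ but not $\TP_2$.} Take $k$ and $(c_\eta)$ from Lemma~\ref{tree}. Let $\dot a_\alpha=c_{\eta_\alpha}$.

Take $f_\alpha$ from Lemma~\ref{lift}, and put $p=\{\phi(x;[f_\alpha]):\alpha<\kappa\}$. For every finite $t\subseteq\kappa$, the truth value of ``the $\eta_\alpha$ for $\alpha\in t$ form a strict chain'' lies in $\U$. Taking $t=s$ in Cases 2 and 3, and $t=\{0,\dots,|s|,\omega\}$ in Case 1, we get $b_s\in\U$. So $p$ is a type.

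Suppose that $p$ is realized in Case 1, or $k$-covered in Cases 2 and 3. Let $(e_\alpha)$ be the solution from Lemma~\ref{criterion}. By the $\kappa$-cc, the decreasing sequence $(\bigvee_{\alpha\ge\beta}e_\alpha)_{\beta<\kappa}$ is eventually constant. Its eventual value is nonzero. Let $G$ be a generic filter on $\B$ containing this value. Then $S=\{\alpha:e_\alpha\in G\}$ is unbounded in $\kappa=\aleph_1^{V[G]}$. The instances $\phi(x;\dot a_\alpha^G)$ for $\alpha\in S$ are consistent in Case 1, and $k$-wise consistent in Cases 2 and 3.

In Case 1 this is impossible, since every infinite subsequence of an inconsistent indiscernible sequence is inconsistent. In the other cases, choose infinitely many $\alpha\in S$ for which the $\eta_\alpha$ have the same length. In Case 2 their parameters lie in one row, a contradiction. In Case 3 the $\eta_\alpha$ are distinct, so their initial segments form an infinite tree of finite height. Some node of this tree has infinitely many immediate successors. This contradicts Lemma~\ref{tree}(b).
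\end{proof}

Realized types are $k$-covered, so Proposition~\ref{negative} gives (iii)$\Rightarrow$(i) in part (A). A nonsimple theory has a formula with $\TP$, so the proposition also gives the remaining direction of (C). This completes the proof of Theorem~\ref{main}.\qed

\section{Consequences}\label{cons}

\subsection*{A dividing line for formulas}

Call $\phi$ \emph{hereditarily low} if every $\phi^m$ is low. For formulas in possibly different theories, write $\phi\trianglelefteq\psi$ if every regular ultrafilter, on any $\lambda$, whose ultrapowers realize all $\psi$-types of size at most $\lambda$ has the same property for $\phi$. Part (A), applied to $\{\psi^m:m\ge1\}$ and to $\{\phi^m:m\ge1\}$, gives:

\begin{corollary}
If $\psi$ is hereditarily low and $\phi\trianglelefteq\psi$, then $\phi$ is hereditarily low.
\end{corollary}

\begin{corollary}\label{graph}
Let $\D$ be as in Theorem~\ref{main}, and let $H$ be a graph with no subgraph $K_{r,r}$, for some finite $r$. Every independent set of size at most $\lambda$ in $H^\lambda/\D$ is contained in an ultraproduct of independent subsets of $H$.
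\end{corollary}
\begin{proof}
Let $M$ consist of $H$, its power set and the membership relation. Let $\phi(X;y)$ say that $X$ is an independent set containing $y$. Consider an indiscernible sequence of independent $m$-tuples. Suppose a coordinate $u_i$ of the $i$-th term is adjacent to a coordinate $v_j$ of the $j$-th term for some $i<j$. Then this holds for all $i<j$. If either coordinate is constant along the sequence, a single term contains an edge. Otherwise $u_0,\dots,u_{r-1}$ and $v_r,\dots,v_{2r-1}$ span $K_{r,r}$. Both are impossible. So no consistent instance of $\phi^m$ divides, and $\phi$ is hereditarily low. Apply (A).
\end{proof}

For infinite $H$, this $\phi$ has the independence property. The theory of $M$ has the strict order property, so it is maximal in Keisler's order, and the theorem on low theories does not apply to it.

The word ``hereditarily'' is needed. Take the bipartite graph on vertices $u_{nl},v_{nl}$ $(n,l<\omega)$ whose edges are the pairs $u_{nl}v_{nl'}$ with $l\ne l'$. The same formula $\phi$ is low, because every indiscernible sequence of vertices is independent. But the pairs $(u_{nl},v_{nl})$ witness $\TP_2$ for $\phi^2$. By (A), the conclusion of Corollary~\ref{graph} fails for this graph.

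\subsection*{NIP theories}

\begin{corollary}
For every uncountable $\lambda$ there is a regular ultrafilter $\D$ on $\lambda$ with the following property. If $M$ has an NIP theory, then a type of size at most $\lambda$ over $N=M^\lambda/\D$ is realized if and only if there is a countable subset of $N$ over which it does not divide.
\end{corollary}
\begin{proof}
NIP theories are $\NTP_2$. To check bounded dividing, suppose an indiscernible sequence of instances of $\phi$ is $k$-wise consistent and $n$-inconsistent. A solution of $k$ instances whose indices are more than $n$ apart alternates at least $2k-2$ times along the sequence. So NIP bounds $k$. Apply (B) with $\kappa=\aleph_1$.
\end{proof}

Bounded dividing cannot be dropped from (B). In a simple nonlow theory every type is nondividing over some countable set, yet by (A) some type is omitted.

\subsection*{Covering and saturation}

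A regular ultrafilter $\mathcal E$ on $\lambda$ is \emph{flexible} \cite{M12} if for every nonstandard $[n]\in\omega^\lambda/\mathcal E$ there are $X_\alpha\in\mathcal E$ $(\alpha<\lambda)$ with each $i$ in at most $n(i)$ of them. Both hypotheses of the next proposition hold whenever $\mathcal E$ saturates a nonlow theory; see \cite{M12} and \cite[\S\S5--6]{U17}.

\begin{proposition}\label{flex}
Suppose $\mathcal E$ is flexible, and any $\lambda$ nonstandard elements of $\omega^\lambda/\mathcal E$ have a nonstandard lower bound. Then every $\phi$-type over $M^\lambda/\mathcal E$ of size at most $\lambda$ that is $k$-covered for all $k$ is realized.
\end{proposition}
\begin{proof}
Let $[f_\alpha]$ $(\alpha<\lambda)$ be the parameters, and let $(Y_i^k)_i$ be a $k$-cover for each $k$. Fix a nonstandard $[m]$. Let $n_\alpha(i)$ be the largest $n\le m(i)$ such that $f_\alpha(i)\in Y_i^k$ for all $1\le k\le n$. Each $[n_\alpha]$ is nonstandard. Take a nonstandard lower bound $[n]$, and sets $X_\alpha$ given by flexibility for $[n]$. For each $i$, the set
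\[
\{f_\alpha(i):i\in X_\alpha,\ n(i)\le n_\alpha(i)\}
\]
has at most $n(i)$ members, all in $Y_i^{n(i)}$. Let $g(i)$ satisfy their instances. Then $[g]$ realizes the type.
\end{proof}

\end{document}
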